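\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of geodesic flows on flat surfaces]
{A short proof of the stability of geodesic flows on flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forni and Moll on the cohomological
equation for the geodesic flow of a compact flat surface with cone points and
simultaneously Diophantine holonomy. Both the solutions and the invariant
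distributions are obtained by duality from one energy inequality, valid on
every flat surface. The Diophantine condition enters only through a Poincar\'e
inequality. The proof also reduces the loss of derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

G.~Forni and N.~Moll \cite{FM} have shown that the geodesic flow of a flat
surface with Diophantine holonomy is stable in the sense of A.~Katok: the only
obstructions to regular solutions of its cohomological equation are invariant
distributions. They have also shown that these obstructions form an infinite
dimensional space. The purpose of this paper is to prove both facts by an
elementary argument, which uses neither the spectral theory of the horizontal
Laplacian nor meromorphic differentials.

\smallskip
Let $S$ be a closed connected oriented surface carrying a flat metric with a
finite set $\Sigma$ of cone points. We write $S^*=S\setminus\Sigma$ and denote
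by $M$ the unit tangent bundle of $S^*$, with its Liouville volume. The
geodesic flow, the orthogonal geodesic flow and the rotation of the fibers have
volume preserving generators $X$, $Y$ and $\Theta$, with
\begin{equation}\label{eq:comm}
[X,Y]=0\,,\qquad [\Theta,X]=Y\,,\qquad [\Theta,Y]=-X\,.
\end{equation}
Parallel transport around a loop in $S^*$ is a rotation which depends only on
the homotopy class of the loop.

\begin{definition}[\cite{FM}]
The holonomy of $S$ is \emph{simultaneously Diophantine of exponent} $\gamma>0$
if there are generators $g_1,\dots,g_d$ of $\pi_1(S^*)$, with rotation angles
$2\pi\theta_1,\dots,2\pi\theta_d$, and a constant $c>0$ such that
\begin{equation}\label{eq:dioph}
\sum_{j=1}^d\dist(n\theta_j,\Z)\geq c\,|n|^{-\gamma}
\qquad\text{for all } n\in\Z\setminus\{0\}\,.
\end{equation}
\end{definition}

For $t\in\N=\{0,1,\dots\}$, let $H^t(M)$ be the space of functions whose
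derivatives of order at most $t$ along $X,Y,\Theta$ are square integrable, and
let $H^{-t}(M)$ be its dual. An element $D\in H^{-t}(M)$ is an
\emph{$X$-invariant distribution} if $D(Xv)=0$ for all $v\in H^{t+1}(M)$. The
following is the main theorem of \cite[Theorem~1.6]{FM}, with an explicit
value of $t_0$.

\begin{theorem}\label{thm:main}
Assume that the holonomy of $S$ is simultaneously Diophantine of exponent
$\gamma>0$, and set $t_0=\lceil\gamma\rceil+1$. Then
\begin{itemize}
\item for every $f\in L^2(M)$ of zero average, the equation $Xu=f$ has a
solution $u\in H^{-t_0}(M)$;
\item if $t\geq t_0$ and $f\in H^t(M)$ is annihilated by the $X$-invariant
distributions in $H^{-t}(M)$, the equation has a solution $u\in H^{t-t_0}(M)$;
\item for every $t\geq1$, and in particular for $t=t_0$, the $X$-invariant
distributions in $H^{-t}(M)$ form a Hilbert space of countably infinite
dimension.
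\end{itemize}
\end{theorem}

If fractional orders $t$ are admitted, rounding to integers gives the same
statements with $t_0+1$ in place of $t_0$.

As in \cite{FM}, the theorem summarizes finer results in which horizontal and
vertical derivatives are counted separately (Theorems \ref{thm:dist},
\ref{thm:smooth} and \ref{thm:inv}). In \cite[Theorems 5.3 and 5.4]{FM} the
solution loses more than one horizontal derivative and more than $2\gamma+3/2$
vertical ones. Here it gains one horizontal derivative and loses $\gamma+1$
vertical ones. Moreover, infinitely many invariant distributions of order one
exist with no assumption on the holonomy.

\smallskip
Everything rests on the energy inequality
\begin{equation}\label{eq:intro}
\|Xv\|_{L^2}^2+\|Yv\|_{L^2}^2\leq 4\,\|\Theta Xv\|_{L^2}^2
\end{equation}
and on its version with vertical Sobolev weights. On the one hand, it shows
that $Xv$ controls the horizontal gradient of $v$, which in turn controls $v$
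by a Poincar\'e inequality. On the other hand, it shows that a non-zero
function constant on the fibers is never a limit of coboundaries $Xv$, and this
gives the invariant distributions.

The method comes from integral geometry. Inequality \eqref{eq:intro} is a flat
case of the energy estimates of Mukhometov \cite{Mu} and Pestov (see
\cite{PSU15}), and the Fourier analysis in the fibers goes back to Guillemin
and Kazhdan \cite{GK}. Paternain and Salo \cite[Theorem~1.3]{PS} summed the
Pestov identity over Fourier modes with weights, and obtained the analog of our
weighted inequality on smooth negatively curved manifolds. Invariant
distributions with prescribed fiber average were constructed by duality on
Anosov surfaces by Paternain, Salo and Uhlmann \cite{PSU14}. Lower bounds for
Dirichlet forms in terms of holonomy appear, in the smooth setting, in
\cite{BBC,CS}. From \cite{FM} we keep the general scheme of an a priori
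estimate followed by the Hahn--Banach theorem, the identity of
Lemma~\ref{lem:CR} (which for translation surfaces is in \cite{F97}) and the
argument for uniqueness. Our contribution is to show that these ideas give the
whole theorem directly, in spite of the cone points. No result of the works
just cited is assumed below.

\section{Structure of the Paper}

Section \ref{sec:analysis} introduces the Sobolev spaces and proves the energy
inequality (Theorem \ref{thm:energy}) by one summation by parts.
Section \ref{sec:holonomy} proves a Poincar\'e inequality for each Fourier mode
(Theorem \ref{thm:poincare}). It takes the place of the Cheeger-type estimate,
the approximating Riemannian metrics and the inversion of the horizontal
Laplacian in \cite[\S4]{FM}.

In subsection \ref{ssec:solutions} the two inequalities are combined to solve
the cohomological equation. In subsection \ref{ssec:inv} the invariant
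distributions are derived from the energy inequality alone. This takes the
place of the construction in \cite[\S5.2]{FM}, which relies on meromorphic
$n$-differentials, the Riemann--Roch theorem and the solvability of the
equation. The parametrization of invariant distributions by meromorphic ones
given there is not part of Theorem \ref{thm:main}, and we do not reprove it.

\section{Analysis on Flat Surfaces}\label{sec:analysis}

Throughout, $\|\cdot\|$ is the norm of $L^2(M)$, and derivatives are taken in
the sense of distributions on the open manifold $M$.

\subsection{Flat charts and Fourier modes}

Over a Euclidean chart $(x,y)$ of $S^*$, a unit vector is described by its
angle $\theta$. The volume is $dx\,dy\,d\theta$, and
\[
\Theta=\partial_\theta\,,\qquad
\partial^\pm:=X\pm iY=e^{\mp i\theta}(\partial_x\pm i\partial_y)\,.
\]
In particular $|Xv|^2+|Yv|^2=|\partial_xv|^2+|\partial_yv|^2$. Fourier series
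in the fibers give an orthogonal expansion $v=\sum_{n\in\Z}v_n$ of every
$v\in L^2(M)$, where $\Theta v_n=inv_n$. In a chart, $v_n$ has the form
$\phi(x,y)e^{in\theta}$. The formula for $\partial^\pm$ shows that, if $Xv$ and
$Yv$ are square integrable, then so are $Xv_n$ and $Yv_n$, and
\begin{equation}\label{eq:shift}
(\partial^\pm v)_n=\partial^\pm v_{n\pm1}\qquad\text{for all } n\in\Z\,.
\end{equation}

\subsection{Sobolev spaces}

Let $\br n=(1+n^2)^{1/2}$. For $r\in\N$ and real $s\geq0$ we set
\[
\|v\|_s^2=\sum_{n\in\Z}\br n^{2s}\|v_n\|^2\,,\qquad
|v|_{r,s}^2=\sum_{i+j\leq r}\|X^iY^jv\|_s^2\,.
\]
The functions $v$ such that $X^iY^jv\in L^2(M)$ for $i+j\leq r$ and
$|v|_{r,s}<\infty$ form a separable Hilbert space $H^{r,s}(M)$. Its dual is
denoted by $H^{-r,-s}(M)$, with norm $|\cdot|_{-r,-s}$. By \eqref{eq:comm}, a
word of length at most $t$ in $X,Y,\Theta$ is a linear combination of the
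operators $\Theta^lX^iY^j$ with $l+i+j\leq t$. Therefore
\begin{equation}\label{eq:Ht}
H^t(M)=\bigcap_{r=0}^tH^{r,t-r}(M)\,.
\end{equation}
For the horizontal gradient we use the notation
\[
\|\nabla v\|_s^2=\|Xv\|_s^2+\|Yv\|_s^2\,,\qquad \|\nabla v\|=\|\nabla v\|_0\,.
\]

\begin{remark}
By \eqref{eq:comm} and \eqref{eq:shift}, our norms are equivalent to those of
\cite{FM}. The spaces there are defined as completions of a class of test
functions, so they are closed subspaces of ours, and all our inequalities hold
on them. The duality arguments of section \ref{sec:CE} use only that the spaces
are complete and nested, that they contain the constants and $C_c^\infty(M)$,
and that $X$ maps $H^{r+1,s}(M)$ into $H^{r,s}(M)$. The proofs therefore apply
without change under either convention.
\end{remark}

The cone points contribute no boundary term to the next identity.

\begin{lemma}\label{lem:CR}
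If $v\in H^{1,0}(M)$, then $\|\partial^+v\|=\|\partial^-v\|=\|\nabla v\|$.
\end{lemma}

\begin{proof}
For $v\in C_c^\infty(M)$, two integrations by parts and $[X,Y]=0$ give
$\br{Xv,Yv}=\br{Yv,Xv}$, so the cross terms in $\|Xv\pm iYv\|^2$ cancel.

It remains to see that $C_c^\infty(M)$ is dense in $H^{1,0}(M)$. By truncating
real and imaginary parts, we may assume that $v$ is bounded. Let $\rho$ be the
distance to $\Sigma$. Let $\chi_\epsilon$ be equal to $0$ for
$\rho\leq\epsilon^2$, to $1$ for $\rho\geq\epsilon$, and to
$\log(\rho/\epsilon^2)/\log(1/\epsilon)$ in between. In polar coordinates one
finds $\|\nabla\chi_\epsilon\|^2=O(1/\log(1/\epsilon))$, hence
$\chi_\epsilon v\to v$ in $H^{1,0}(M)$ as $\epsilon\to0$. Finally,
$\chi_\epsilon v$ has compact support, and it is approximated by smooth
functions by means of a partition of unity and convolution in flat charts.
\end{proof}

\subsection{The energy inequality}

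Let $v\in H^{1,0}(M)$ and put $a_n=\|\nabla v_n\|$. Lemma \ref{lem:CR}, applied
to $v_{n\pm1}$, and formula \eqref{eq:shift} give
\begin{equation}\label{eq:an}
a_{n\pm1}=\|(Xv)_n\pm i(Yv)_n\|\,.
\end{equation}
Taking the sum and the difference of the squares, we obtain
\begin{align}
a_{n-1}^2+a_{n+1}^2&=2\|(Xv)_n\|^2+2\|(Yv)_n\|^2\,,\label{eq:sum}\\
|a_{n-1}^2-a_{n+1}^2|&\leq4\,\|(Xv)_n\|\,\|(Yv)_n\|\,.\label{eq:diff}
\end{align}
We multiply \eqref{eq:sum} by $\br n^{2s}$, sum over $n$ and shift the indices:
\begin{equation}\label{eq:grad}
2\|\nabla v\|_s^2=\sum_{n\in\Z}\big(\br{n+1}^{2s}+\br{n-1}^{2s}\big)a_n^2
\;\geq\;\sum_{n\in\Z}\br n^{2s}a_n^2\,.
\end{equation}

\begin{theorem}\label{thm:energy}
On any flat surface $S$, for all $s\geq0$ and all $v\in H^{1,s+1}(M)$,
\[
\|\nabla v\|_s\leq2\,\|\Theta Xv\|_s\,.
\]
\end{theorem}

\begin{proof}
Let $w_n=\br n^{2s}$. Since $w_n$ is a non-decreasing function of $|n|$, we
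have $n(w_{n+1}-w_{n-1})\geq0$, that is,
\[
w_{n+1}+w_{n-1}\leq(n+1)w_{n+1}-(n-1)w_{n-1}\,.
\]
We insert this in \eqref{eq:grad}, sum by parts, and apply \eqref{eq:diff} and
the Cauchy--Schwarz inequality:
\begin{align*}
2\|\nabla v\|_s^2
&\leq\sum_{n\in\Z}n\,w_n\,(a_{n-1}^2-a_{n+1}^2)\\
&\leq4\sum_{n\in\Z}w_n\,|n|\,\|(Xv)_n\|\,\|(Yv)_n\|
\leq4\,\|\Theta Xv\|_s\,\|\nabla v\|_s\,.
\end{align*}
All the series converge absolutely by \eqref{eq:sum}, because
$\|\nabla v\|_{s+1}<\infty$.
\end{proof}

\section{The holonomy and a Poincar\'e inequality}\label{sec:holonomy}

A Fourier mode with small gradient is close to a constant on a large piece of
the universal cover, and the holonomy forces this constant to be small. To make
this precise we use the classical Poincar\'e inequality: if $Q\subset\R^2$ is a
bounded convex domain and $\phi\in W^{1,2}(Q)$ has mean value $c_Q$, then
$\|\phi-c_Q\|_{L^2(Q)}\leq C_Q\|\nabla\phi\|_{L^2(Q)}$, where $C_Q$ depends
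only on $Q$.

\begin{theorem}\label{thm:poincare}
Assume \eqref{eq:dioph}. There is a constant $C>0$ such that, for every
$v\in H^{1,0}(M)$ of zero average and every $n\in\Z$,
\[
\|v_n\|\leq C\br n^\gamma\,\|\nabla v_n\|\,.
\]
\end{theorem}

\begin{proof}
Let $\tilde S$ be the universal cover of $S^*$. Call \emph{cell} an open subset
of $\tilde S$ which is isometric to a bounded convex plane domain and projects
injectively to $S^*$. The projections of finitely many cells cover $S^*$: take
thin sectors around each cone point and small disks on the remaining compact
set. Fix one of these cells, $B$. Add to the family the translates
$g_1B,\dots,g_dB$ by deck transformations, and then finitely many disks along
paths joining the cells. We obtain a finite family $\mathcal Q$ of cells with
connected union. It does not depend on $n$ or $v$, and neither do the constants
$C$ below.

We measure angles on $\tilde S$ from a parallel unit vector field. Then $v_n$
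lifts to $\phi(p)e^{in\theta}$, where $\phi$ is a function on $\tilde S$
satisfying
\begin{equation}\label{eq:equiv}
\phi\circ g_j=e^{\pm2\pi in\theta_j}\phi\,,\qquad j=1,\dots,d\,.
\end{equation}
(The sign depends on conventions and plays no role.) Let $a=\|\nabla v_n\|$ and
let $c_Q$ be the mean value of $\phi$ on $Q\in\mathcal Q$. Since cells project
injectively, $\|\nabla\phi\|_{L^2(Q)}\leq a$, hence
$\|\phi-c_Q\|_{L^2(Q)}\leq Ca$. If two cells $Q,Q'\in\mathcal Q$ meet, the
triangle inequality in $L^2(Q\cap Q')$ gives $|c_Q-c_{Q'}|\leq Ca$. As the
union of the cells is connected, it follows that
\begin{equation}\label{eq:cells}
|c_Q-c_B|\leq Ca\quad\text{and}\quad\|\phi-c_B\|_{L^2(Q)}\leq Ca
\qquad\text{for all } Q\in\mathcal Q\,.
\end{equation}

If $n=0$, then \eqref{eq:cells} gives $\|v_0-c_B\|\leq Ca$, because the
projections of the cells cover $S^*$. Since $v_0$ has zero average,
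$\|v_0\|\leq\|v_0-c_B\|\leq Ca$.

If $n\neq0$, then \eqref{eq:cells} gives in the same way
$\|v_n\|\leq C(a+|c_B|)$. By \eqref{eq:equiv} we have
$c_{g_jB}=e^{\pm2\pi in\theta_j}c_B$, so that
\[
4\dist(n\theta_j,\Z)\,|c_B|\leq|e^{\pm2\pi in\theta_j}-1|\,|c_B|
=|c_{g_jB}-c_B|\leq Ca\,.
\]
Summing over $j$ and using \eqref{eq:dioph}, we conclude that
$|c_B|\leq C|n|^\gamma a$.
\end{proof}

\section{The cohomological equation}\label{sec:CE}

For $r\in\N$ and $s\geq0$, the space of $X$-invariant distributions of order
$(r,s)$ is
\[
\mathcal I_X^{r,s}(M)=\{D\in H^{-r,-s}(M)\;:\;D(Xv)=0
\text{ for all } v\in H^{r+1,s}(M)\}\,.
\]

\subsection{A priori estimate and solutions}\label{ssec:solutions}

In this subsection we assume \eqref{eq:dioph}, we fix $r\in\N$ and $s\geq0$,
and we set
\[
\sigma=s+\gamma+1\,.
\]
Constants may depend on the surface and on $r$, $s$, $\gamma$.

\begin{theorem}\label{thm:apriori}
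Every $v\in H^{r+1,\sigma}(M)$ of zero average satisfies
\[
|v|_{r+1,s}\leq C\,|Xv|_{r,\sigma}\,.
\]
\end{theorem}

\begin{proof}
For $i+j\leq r$, we apply Theorem \ref{thm:energy} to $X^iY^jv$. Since $X$ and
$Y$ commute,
\[
\|\nabla X^iY^jv\|_s\leq2\,\|\Theta X^iY^jXv\|_s\leq2\,|Xv|_{r,s+1}\,.
\]
This bounds every term of $|v|_{r+1,s}$ except $\|v\|_s$. For that term,
Theorem \ref{thm:poincare}, formula \eqref{eq:grad} and Theorem
\ref{thm:energy} give
\[
\|v\|_s^2\leq C\sum_{n\in\Z}\br n^{2s+2\gamma}\|\nabla v_n\|^2
\leq2C\,\|\nabla v\|_{s+\gamma}^2\leq8C\,\|Xv\|_\sigma^2\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:dist}
Let $F\in H^{-(r+1),-s}(M)$ with $F(1)=0$. There is $U\in H^{-r,-\sigma}(M)$
such that $XU=F$, in the sense that $U(Xv)=-F(v)$ for all
$v\in H^{r+1,\sigma}(M)$, and
\[
|U|_{-r,-\sigma}\leq C\,|F|_{-(r+1),-s}\,.
\]
\end{theorem}

\begin{proof}
Neither $F(v)$ nor $Xv$ changes when we subtract from $v$ its average. Hence
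Theorem \ref{thm:apriori} gives
$|F(v)|\leq C|F|_{-(r+1),-s}|Xv|_{r,\sigma}$ for all $v\in H^{r+1,\sigma}(M)$.
The functional $Xv\mapsto-F(v)$ is thus well defined and bounded on a subspace
of $H^{r,\sigma}(M)$, and the Hahn--Banach theorem extends it.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $f\in H^{r,\sigma}(M)$ be annihilated by $\mathcal I_X^{r,\sigma}(M)$.
There is $u\in H^{r+1,s}(M)$ of zero average such that $Xu=f$ and
\[
|u|_{r+1,s}\leq C\,|f|_{r,\sigma}\,.
\]
It is the only solution of zero average in $H^{1,0}(M)$.
\end{theorem}

\begin{proof}
By definition, $\mathcal I_X^{r,\sigma}(M)$ is the annihilator of
$XH^{r+1,\sigma}(M)$. By the Hahn--Banach theorem, $f$ is therefore the limit
in $H^{r,\sigma}(M)$ of a sequence $Xv^{(k)}$ with
$v^{(k)}\in H^{r+1,\sigma}(M)$, and we may take $v^{(k)}$ of zero average. By
Theorem \ref{thm:apriori} the sequence $v^{(k)}$ is Cauchy in $H^{r+1,s}(M)$.
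Its limit $u$ solves the equation and satisfies the bound.

Suppose that $v\in H^{1,0}(M)$ has zero average and $Xv=0$. By \eqref{eq:an},
the numbers $a_n=\|\nabla v_n\|$ satisfy $a_{n+1}=a_{n-1}$. They are square
summable by \eqref{eq:grad}, so they all vanish, and $v=0$ by Theorem
\ref{thm:poincare}.
\end{proof}

\subsection{Invariant distributions}\label{ssec:inv}

The next result needs no hypothesis on the holonomy. Functions on $S^*$ are
regarded as functions on $M$ which are constant on the fibers.

\begin{theorem}\label{thm:inv}
For every $h\in L^2(S^*)$ there is $D_h\in\mathcal I_X^{0,1}(M)$ such that
\[
D_h(f)=\int_Mhf\,d\vol\qquad\text{for all } f\in L^2(S^*)\,.
\]
Consequently, for all $r\in\N$ and $s\geq1$, the Hilbert space
$\mathcal I_X^{r,s}(M)$ has countably infinite dimension. So does the space of
$X$-invariant distributions in $H^{-t}(M)$, for all $t\geq1$.
\end{theorem}

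\begin{proof}
By Theorem \ref{thm:energy} with $s=0$, every $v\in H^{1,1}(M)$ satisfies
\[
\Big|\int_Mh\,Xv\,d\vol\Big|\leq\|h\|\,\|Xv\|\leq2\,\|h\|\,\|\Theta Xv\|\,.
\]
By the Hahn--Banach theorem there is a bounded functional $\ell$ on $L^2(M)$
with $\ell(\Theta Xv)=\int_Mh\,Xv\,d\vol$ for all such $v$. We define
\[
D_h(f)=\int_Mhf\,d\vol-\ell(\Theta f)\,,\qquad f\in H^{0,1}(M)\,.
\]
Then $D_h(Xv)=0$ for $v\in H^{1,1}(M)$, and the second term vanishes when $f$
is constant on the fibers. This proves the first assertion.

Now choose real functions $h_1,h_2,\ldots\in C_c^\infty(S^*)$ which are
orthonormal in $L^2(M)$. The restrictions of the $D_{h_i}$ to $H^{r,s}(M)$, or
to $H^t(M)$, are $X$-invariant. They are linearly independent because
$D_{h_i}(h_j)=\delta_{ij}$. In each case the invariant distributions form a
closed, infinite dimensional subspace of a separable Hilbert space, and so they
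have a countably infinite orthonormal basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first statement, apply Theorem \ref{thm:dist} with $r=s=0$ to
$F(v)=\int_Mfv\,d\vol$, and restrict the solution to
$H^{t_0}(M)\subset H^{0,\gamma+1}(M)$.

For the second, let $0\leq r\leq t-t_0$ be an integer, and put $s=t-t_0-r$ and
$\sigma=s+\gamma+1$. Since $r+\sigma\leq t$, we have
$H^t(M)\subset H^{r,\sigma}(M)$ and $H^{t+1}(M)\subset H^{r+1,\sigma}(M)$.
Every element of $\mathcal I_X^{r,\sigma}(M)$ therefore restricts to an
$X$-invariant distribution in $H^{-t}(M)$, and so annihilates $f$. Theorem
\ref{thm:smooth} gives a solution $u\in H^{r+1,s}(M)$ of zero average, which by
uniqueness does not depend on $r$. By \eqref{eq:Ht}, $u\in H^{t-t_0}(M)$.

The third statement is contained in Theorem \ref{thm:inv}.
\end{proof}

\end{document}
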